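# Local Convergence of Powell's Damped BFGS Method for Nonconvex Constrained Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies sequential quadratic programming (SQP) with the damped BFGS update that Powell introduced in 1978. Whether this method converges locally when the Hessian of the Lagrangian is indefinite is a long-standing open question. We prove that it does. Under linear independence of the active gradients and strong second-order sufficiency, and for any positive definite initial matrix, the error after $k$ iterations is at most $(C\log(k+1)/k)^{k/2}$ times the initial error, provided that the latter is small. We assume neither strict complementarity nor any bound on the generated matrices. The result holds for unit steps and for a line search with second-order correction. We also construct a smooth problem on which the matrices are unbounded and the convergence is not $m$-step Q-linear for any $m$. Thus the R-superlinear rate cannot be replaced by a Q-rate.

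**Keywords:** Nonlinear Programming, Sequential Quadratic Programming, Quasi-Newton Method, Damped BFGS Method, Superlinear Convergence

**Mathematics Subject Classification:** 90C55; 90C53; 90C30; 65K05

## 1. Introduction

This paper is concerned with the nonlinear program
$$
\min_{x\in\mathbb R^n} f(x)\quad\text{s.t.}\quad c_i(x)=0\ \ (i\in\mathcal E),\qquad c_i(x)\le 0\ \ (i\in\mathcal I), \tag{1.1}
$$
where $f$ and the finitely many $c_i$ are smooth and possibly nonconvex. The Lagrangian is $L(x,\lambda)=f(x)+\lambda^\top c(x)$. Given an iterate $x_k$ and a matrix $B_k\succ0$, an SQP method computes the solution $p_k$ and a multiplier $\lambda_{k+1}$ of
$$
\min_p\ \nabla f(x_k)^\top p+\tfrac12p^\top B_kp\quad\text{s.t.}\quad c_i(x_k)+\nabla c_i(x_k)^\top p\ \begin{cases}=0,&i\in\mathcal E,\\ \le0,&i\in\mathcal I.\end{cases} \tag{1.2}
$$
It then moves along $p_k$ and updates $B_k$ from the pair
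$$
s_k=x_{k+1}-x_k,\qquad y_k=\nabla_xL(x_{k+1},\lambda_{k+1})-\nabla_xL(x_k,\lambda_{k+1}). \tag{1.3}
$$

The Hessian of the Lagrangian can be indefinite at a strict local minimizer. Hence $s_k^\top y_k$ can be negative arbitrarily close to the solution, and the BFGS update can destroy positive definiteness. Powell [19] addressed this by damping. Fix $\eta\in(0,1)$, usually $\eta=0.2$. For $B\succ0$ and $s\ne0$, set
$$
a=\frac{s^\top y}{s^\top Bs},\qquad \theta=\frac{1-\eta}{1-\min\{a,\eta\}},\qquad \bar y=\theta y+(1-\theta)Bs, \tag{1.4}
$$
$$
U(B;s,y)=B-\frac{Bss^\top B}{s^\top Bs}+\frac{\bar y\bar y^\top}{s^\top\bar y}. \tag{1.5}
$$
Powell's method takes $B_{k+1}=U(B_k;s_k,y_k)$. It is the basis of the widely used code SLSQP [15], and the update remains the default in recent software [14].

The local theory of quasi-Newton SQP methods has been studied extensively. Han [12] and Boggs, Tolle and Wang [3] proved local Q-superlinear convergence of standard positive definite updates when the Hessian of the Lagrangian is positive definite on all of $\mathbb R^n$. For the indefinite case, Powell [20] proved that his method is R-superlinear, *assuming* that the unit-step iterates converge and that the matrices satisfy uniform bounds. Whether the iterates converge from all nearby starting points was left open. The survey of Boggs and Tolle [2] records that no proof had been found, and we know of none since.

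Later convergence theorems were obtained by changing the method. Coleman and Conn [8], Nocedal and Overton [18], and Byrd and Nocedal [6] update only a reduced Hessian. Tapia [22] and Byrd, Tapia and Zhang [7] use the augmented Lagrangian. For convex unconstrained problems, damped updates were analyzed by Al-Baali [1], and explicit superlinear rates for the undamped update were obtained by Rodomanov and Nesterov [21].

Our starting point is the work of Wang, Ma, Goldfarb and Liu [23] on nonconvex stochastic optimization. They showed that damping can take the place of convexity. A bound on the norm of an indefinite Hessian gives two-sided eigenvalue bounds for their limited-memory matrices, and these bounds are at worst geometric in the number of updates. We obtain bounds of this kind for Powell's update, where the number of updates is unlimited, and we show that the error decays faster than the bounds deteriorate.

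**Challenges.** In [23] the damping is relative to a multiple of the identity that is reset at every iteration. In (1.4) it is relative to $B_k$ itself, so ill-conditioning feeds back into the next update. Direct norm estimates then give only doubly exponential bounds, which can outgrow even a quadratically convergent sequence. The classical bounded deterioration argument cannot work either, because the matrices can in fact be unbounded.

**Our contributions.** The results of this paper are the following.

1. We find a potential that never increases under the damped update, for an arbitrary symmetric Hessian. It implies that $\|B_k\|$ and $\|B_k^{-1}\|$ grow at most geometrically. (See Section 2.1)
2. We prove that Powell's method converges locally from any positive definite initial matrix, with an explicit R-superlinear rate. Degenerate inequality constraints are allowed. (See Section 2.2)
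3. We obtain the same result for an Armijo search on the $\ell_1$ penalty function with second-order correction, and we bound the total number of rejected unit steps. (See Section 3)
4. We show that the matrices can be unbounded and that $m$-step Q-linear convergence can fail for all $m$ simultaneously. (See Section 4)

## 2. A general framework for damped BFGS SQP methods

Let $(x^*,\lambda^*)$ be a Karush–Kuhn–Tucker pair of (1.1). Write
$$
W=\nabla^2_{xx}L(x^*,\lambda^*),\qquad \mathcal A=\{i:c_i(x^*)=0\},\qquad \mathcal J=\mathcal E\cup\{i\in\mathcal I:\lambda_i^*>0\},
$$
and let $T=\{p:\nabla c_i(x^*)^\top p=0,\ i\in\mathcal J\}$. The matrix $\nabla c(x)$ has columns $\nabla c_i(x)$, and norms are Euclidean or spectral. We make the following standard assumptions.

**AS.1** The functions $f$ and $c_i$ have Lipschitz continuous second derivatives near $x^*$.

**AS.2** The gradients $\nabla c_i(x^*)$, $i\in\mathcal A$, are linearly independent.

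**AS.3** $p^\top Wp>0$ for all nonzero $p\in T$.

We state the method with a general step rule, so that one analysis covers both unit steps and a line search.

---

**Algorithm 2.1. SQP with the damped BFGS update**

**Input:** $x_0\in\mathbb R^n$, $B_0\succ0$, $\eta\in(0,1)$. For $k=0,1,\dots$:

1. Compute $(p_k,\lambda_{k+1})$ from (1.2). Stop if $p_k=0$.
2. Choose a step size $\alpha_k$ and a correction $z_k$, and set $x_{k+1}=x_k+\alpha_k(p_k+z_k)$.
3. Set $B_{k+1}=U(B_k;s_k,y_k)$, with $s_k,y_k$ from (1.3).

---

Put $e_k=\|x_k-x^*\|$ and $\omega_k=e_k+\|p_k\|+\|\lambda_{k+1}-\lambda^*\|$. We require the step rule to accept the unit step unless $B_k$ substantially underestimates the curvature along $p_k$.

**AS.4** There are constants $\bar\omega,C_0,\sigma>0$ with the following property. Whenever $\omega_k\le\bar\omega$, the step rule returns $\alpha_k\in(0,1]$ and $z_k$ with $\|z_k\|\le C_0\|p_k\|^2$, and it returns $\alpha_k=1$ if
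$$
p_k^\top Wp_k+C_0\omega_k\|p_k\|^2\le(1+\sigma)\,p_k^\top B_kp_k .
$$

**Remark 2.1.** The unit-step method $x_{k+1}=x_k+p_k$, which is the subject of the open question, satisfies AS.4 trivially.

### 2.1. The damped update with an indefinite Hessian

We first record some elementary facts. Let $B_+=U(B;s,y)$ and $\bar a=\max\{a,\eta\}=\theta a+1-\theta$. Then
$$
s^\top\bar y=\bar a\,s^\top Bs,\qquad B_+\succ0,\qquad \det B_+=\bar a\det B. \tag{2.1}
$$
The update is unchanged when $(s,y)$ is multiplied by a nonzero scalar. For every matrix $Z$ of full column rank,
$$
Z^\top U(B;Zu,y)Z=U(Z^\top BZ;u,Z^\top y). \tag{2.2}
$$
In particular, we may change coordinates so that $B=I$ and $s$ is the first unit vector. We call these *normalized coordinates*.

Suppose that $K^{-1}I\preceq B\preceq KI$, $\|s\|=1$, $\|y\|\le K$ and $\|s-s'\|+\|y-y'\|\le\frac12$. Then
$$
\|U(B;s,y)-U(B;s',y')\|\le (2K)^{C}\big(\|s-s'\|+\|y-y'\|\big), \tag{2.3}
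$$
with $C$ depending only on $\eta$. Indeed, $\theta$ is a Lipschitz function of $a$, and the denominators $s^\top Bs$ and $s^\top\bar y$ are at least $\eta/(4K)$ on the segment joining the two pairs.

For a symmetric matrix $A$, let $\mu_1,\dots,\mu_n$ be the eigenvalues of $B^{-1/2}AB^{-1/2}$. Define
$$
\Psi(A,B)=\sum_{i}(\mu_i-1)_+=\int_1^\infty n_-(tB-A)\,dt,
$$
where $n_-$ counts negative eigenvalues. The definition and Weyl's inequality give
$$
A\preceq(1+\Psi(A,B))B,\qquad |\Psi(A,B)-\Psi(A',B)|\le n\|B^{-1}\|\,\|A-A'\|. \tag{2.4}
$$

For $A\succ0$ and no damping, the monotone behavior of the $\mu_i$ goes back to Fletcher [10]. The next lemma shows that the part of the spectrum above $1$ remains under control with damping, however negative the rest may be.

**Lemma 2.1.** *Let $A$ be symmetric and $B_+=U(B;s,As)$. Then $\Psi(A,B_+)\le\Psi(A,B)-(a-1)_+$.*

*Proof.* Fix $t\ge1$ and put
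$$
D=tB-A,\qquad \beta=\theta t+1-\theta\ge1,\qquad G=\theta A+(1-\theta)B,\qquad \Pi=I-\frac{ss^\top B}{s^\top Bs}.
$$
Then $\bar y=Gs$ and $s^\top Gs>0$. With $q(z)=(\bar y^\top z)^2/s^\top\bar y\ge0$, we have
$$
z^\top B_+z=(\Pi z)^\top B\,\Pi z+q(z),
$$
$$
z^\top Gz=\min_{\zeta\in\mathbb R}(z-\zeta s)^\top G(z-\zeta s)+q(z)\le(\Pi z)^\top G\,\Pi z+q(z).
$$
Since $\beta B-G=\theta D$, it follows that $\beta B_+-G\succeq\theta\,\Pi^\top D\Pi$. Multiplying by $t$ and adding the identity $tG-\beta A=(1-\theta)D$ gives
$$
\beta\,(tB_+-A)\succeq\theta t\,\Pi^\top D\Pi+(1-\theta)D. \tag{2.5}
$$

Suppose first that $\theta<1$. Then $a<\eta$, so $s^\top Ds>0$. The matrix $\hat D=D-Dss^\top D/s^\top Ds$ satisfies $z^\top\hat Dz=\min_\zeta(z-\zeta s)^\top D(z-\zeta s)$. Hence $D\succeq\hat D$ and $\Pi^\top D\Pi\succeq\hat D$, and (2.5) yields $tB_+-A\succeq\hat D$. Moreover $n_-(\hat D)=n_-(D)$, because $\hat Ds=0$ and $\hat D$ agrees with $D$ on the $D$-orthogonal complement of $s$. Thus $n_-(tB_+-A)\le n_-(tB-A)$, and integration over $t$ proves the claim.

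Suppose next that $\theta=1$. In normalized coordinates, let $A_2$ be $A$ without its first row and column. Then (2.5) reads $tB_+-A\succeq\operatorname{diag}(0,tI-A_2)$, so $\Psi(A,B_+)\le\Psi(A_2,I)$. Finally,
$$
\Psi(A,I)=\max_{0\preceq Y\preceq I}\operatorname{tr}\big((A-I)Y\big)\ge(a-1)_++\Psi(A_2,I),
$$
as one sees by restricting $Y$ to be block diagonal. ∎

A one-sided bound is enough to limit the growth of the matrix.

**Lemma 2.2.** *If $A\preceq\Lambda B$ with $\Lambda\ge1$, then*
$$
U(B;s,As)\preceq\Big(1+\frac{4\Lambda^2}{\eta}\Big)B+\frac{2\Lambda\|A\|}{\eta}\,I .
$$

*Proof.* Let $D=\Lambda B-A\succeq0$ and $\beta=\theta\Lambda+1-\theta\le\Lambda$, so that $\bar y=\beta Bs-\theta Ds$. Since $s^\top\bar y>0$, we have $\theta s^\top Ds\le\Lambda s^\top Bs$. The Cauchy–Schwarz inequalities for $B$ and $D$ give
$$
(z^\top\bar y)^2\le2\Lambda^2(z^\top Bz)(s^\top Bs)+2\theta^2(z^\top Dz)(s^\top Ds)\le2\Lambda\,(s^\top Bs)\,z^\top(\Lambda B+D)z .
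$$
Divide by $s^\top\bar y\ge\eta s^\top Bs$, use $D\preceq\Lambda B+\|A\|I$, and substitute in (1.5). ∎

On the subspace $T$ we will use the potential
$$
V(R)=\log\det R+\operatorname{tr}(R^{-1}-I)\ge0
$$
of Rodomanov and Nesterov [21], a variant of the one of Byrd and Nocedal [5]. The following is a damped version of the one-step estimate in [21].

**Lemma 2.3.** *Let $R\succeq\Lambda^{-1}I$ with $\Lambda\ge1$, let $u\ne0$, and let $\hat R=U(R;u,u)$. Then*
$$
\frac{(Ru-u)^\top\hat R^{-1}(Ru-u)}{u^\top Ru}\le\frac{2\Lambda}{\eta^2(1-\eta)^2}\big(V(R)-V(\hat R)\big).
$$

*Proof.* In normalized coordinates for $(R,u)$, the Euclidean form becomes a matrix $M$, and
$$
M=\begin{pmatrix}a&v^\top\\ v&M_2\end{pmatrix},\qquad
\hat R^{-1}=\begin{pmatrix}1/\bar a+\theta^2\|v\|^2/\bar a^2&-\theta v^\top/\bar a\\ -\theta v/\bar a&I\end{pmatrix}.
$$
Here $0<a\le\Lambda$, so $\theta\ge1-\eta$. The vector $Ru-u$ becomes $(1-a,-v)$. Using $\bar a+\theta(1-a)=1$, we find that the left side of the claim equals
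$$
\frac{(1-a)^2}{\bar a}+\frac{\|v\|^2}{\bar a^2}\le\frac{(1-a)^2+\|v\|^2}{\eta^2}.
$$
On the other hand,
$$
V(R)-V(\hat R)=-\log\bar a+\operatorname{tr}M-\operatorname{tr}(\hat R^{-1}M)=\frac a{\bar a}(\bar a-1)-\log\bar a+\frac\theta{\bar a}\Big(2-\frac{\theta a}{\bar a}\Big)\|v\|^2 .
$$
Either $a=\bar a$ or $a<\bar a<1$, so $\frac a{\bar a}(\bar a-1)\ge\bar a-1$. Also $\bar a-1-\log\bar a\ge(\bar a-1)^2/(2\Lambda)$ and $\bar a-1=\theta(a-1)$. Therefore
$$
V(R)-V(\hat R)\ge\frac{(1-\eta)^2}{2\Lambda}\big((1-a)^2+\|v\|^2\big).\qquad∎
$$

### 2.2. Local convergence and rate

We use the following standard error bound [11, 13]. Under AS.1–3 there is a constant $C$ such that, for all $(x,\lambda)$ near $(x^*,\lambda^*)$,
$$
\|x-x^*\|\le C\big(\|\nabla_xL(x,\lambda)\|+\|c_{\mathcal E}(x)\|+\|\min\{\lambda_{\mathcal I},-c_{\mathcal I}(x)\}\|\big). \tag{2.6}
$$
Since the matrices may be unbounded, we need to know how the subproblem depends on their conditioning.

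**Lemma 2.4.** *Suppose that AS.1–3 hold. There are $\varepsilon_1,C_1>0$ such that, if $K^{-1}I\preceq B_k\preceq KI$ and $K^2e_k\le\varepsilon_1$, then (1.2) has a unique solution and a unique multiplier, its constraints with $i\in\mathcal J$ are active, and*
$$
\|p_k\|+\|\lambda_{k+1}-\lambda^*\|\le C_1K^2e_k,\qquad e_k\le C_1K\|p_k\| .
$$

*Proof.* We drop the indices. By AS.2 there is a $\tilde p$ with $\|\tilde p\|\le Ce$ that satisfies the linearized constraints in $\mathcal A$ as equalities. For small $\varepsilon_1$ it is feasible, so (1.2) has a unique solution $p$. For any feasible $p'$,
$$
\nabla f(x)^\top p'\ge\nabla_xL(x,\lambda^*)^\top p'+\lambda^{*\top}c(x),
$$
with equality for $\tilde p$. Compare the objective values of $p$ and $\tilde p$, and use $\|\nabla_xL(x,\lambda^*)\|\le Ce$. This gives $\|p\|^2/(2K)\le Ce\|p\|+CKe^2$, so $\|p\|\le CKe$.

The constraints outside $\mathcal A$ are therefore inactive, and every multiplier $\lambda$ satisfies
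$$
\sum_{i\in\mathcal A}(\lambda_i-\lambda_i^*)\nabla c_i(x)=-\nabla_xL(x,\lambda^*)-Bp .
$$
By AS.2, $\lambda$ is unique and $\|\lambda-\lambda^*\|\le CK^2e$. In particular $\lambda_i>0$ for $i\in\mathcal J\cap\mathcal I$. Finally, the optimality conditions of (1.2) show that the right side of (2.6) is at most $CK\|p\|$. ∎

In the rest of this section we assume AS.1–4. We fix $\kappa\ge1$, consider initial matrices with $\kappa^{-1}I\preceq B_0\preceq\kappa I$, and set
$$
\Lambda=n\kappa\|W\|+2,\qquad \gamma=1+\frac{4\Lambda^2+2\Lambda(\|W\|+1)}\eta,\qquad \Gamma=\max\Big\{(\kappa+1)^{2n},\frac{(\gamma+1)^n}\eta\Big\}.
$$
The proof is an induction on $N\ge1$. For a small constant $\tau>0$, the hypothesis is
$$
x_0,\dots,x_{N-1}\text{ have been generated, and }\ 0<e_k\le\tau^{k+1}\ \text{ for }0\le k<N. \tag{$H_N$}
$$

Constants may depend on the problem, on $\eta$ and $\kappa$, and on the constants in AS.4. They never depend on $k$, $N$, $\tau$ or $x_0$. We write $O_k(b)$ for a quantity of norm at most $C^{k+1}b$, where $C$ is such a constant. Under $(H_N)$, for fixed $\rho,\varepsilon>0$, a quantity $O_k(e_k^\rho)$ is at most $\varepsilon^{k+1}$ for all $k<N$ once $\tau$ is small. We impose finitely many requirements of this kind, so a single $\tau$ works for all $N$.

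**Lemma 2.5.** *If $\tau$ is small and $(H_N)$ holds, then $x_N$ and $B_N$ are generated. For $k\le N$,*
$$
W\preceq\Lambda B_k,\qquad \Gamma^{-k-1}I\preceq B_k\preceq\Gamma^{k+1}I, \tag{2.7}
$$
*and Lemma 2.4 applies with $K=\Gamma^{k+1}$. For $k<N$ we have $B_{k+1}\preceq\gamma(B_k+I)$, and at most $2\Lambda/\sigma$ of these indices have $\alpha_k<1$.*

*Proof.* Suppose that $B_{i+1}\preceq\gamma(B_i+I)$ for all $i<k$. Then $\|B_k\|\le(\kappa+1)(\gamma+1)^k$, and $\det B_k\ge\kappa^{-n}\eta^k$ by (2.1). Since $\|B_k^{-1}\|\le\|B_k\|^{n-1}/\det B_k$, the second part of (2.7) follows.

Let $a_i=s_i^\top y_i/s_i^\top B_is_i$. We prove the supposition by induction on $k$, together with
$$
\Psi(W,B_k)+\sum_{i<k}(a_i-1)_+\le\Lambda-1-2^{-k}. \tag{2.8}
$$
By (2.4), this inequality gives the first part of (2.7). It holds for $k=0$ by the choice of $\Lambda$.

Assume both statements for some $k<N$. For small $\tau$, Lemma 2.4 applies and gives $p_k\ne0$ and $\omega_k=O_k(e_k)$. Hence AS.4 applies and $\|z_k\|\le\|p_k\|/2$, so $s_k\neq0$. We have $y_k=W_ks_k$, where
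$$
W_k=\int_0^1\nabla_{xx}^2L(x_k+ts_k,\lambda_{k+1})\,dt=W+O_k(e_k).
$$
Take $\tau$ so small that $n\Gamma^{k+2}\|W_k-W\|\le2^{-k-2}$. Then (2.4) and (2.8) give $W_k\preceq\Lambda B_k$, and Lemma 2.2 gives $B_{k+1}\preceq\gamma(B_k+I)$. In particular $\|B_{k+1}^{-1}\|\le\Gamma^{k+2}$. Lemma 2.1 and two uses of (2.4) now yield
$$
\Psi(W,B_{k+1})\le\Psi(W,B_k)-(a_k-1)_++2^{-k-1},
$$
which completes the induction. Since $e_N\le2\omega_{N-1}$, Lemma 2.4 also applies at $k=N$ for small $\tau$.

Finally, let $\alpha_k<1$. Then AS.4 and the bounds just proved give
$$
a_k=\frac{p_k^\top Wp_k}{p_k^\top B_kp_k}+O_k(e_k)\ge1+\sigma-O_k(e_k)\ge1+\frac\sigma2 .
$$
By (2.8), this happens at most $2\Lambda/\sigma$ times. ∎

Let $d_k=(p_k^\top B_kp_k)^{1/2}$. By Lemmas 2.4 and 2.5, the three quantities $e_k$, $\|p_k\|$ and $d_k$ agree up to factors $C^{k+1}$ for $k\le N$. For $k<N$, each of $e_{k+1}$, $p_{k+1}$ and $\lambda_{k+2}-\lambda_{k+1}$ is $O_k(e_k)$.

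Let $P$ be the orthogonal projector onto $T$. By AS.3 there is a basis matrix $Z$ of $T$ with $Z^\top WZ=I$. Put $R_k=Z^\top B_kZ$ and $V_k=V(R_k)$, with $V_k=0$ if $T=\{0\}$. Lemma 2.5 gives $R_k\succeq\Lambda^{-1}I$ and $R_{k+1}\preceq\gamma(1+\Lambda\|Z\|^2)R_k$. Consequently
$$
V_0\le C,\qquad 0\le V_{k+1}\le V_k+C\quad(k<N). \tag{2.9}
$$
Call an index $k<N$ *tangential* if $\alpha_k=1$ and $\|(I-P)p_k\|\le\|p_k\|^{4/3}$.

**Lemma 2.6.** *Let $\tau$ be small, let $(H_N)$ hold, and let $k<N$ have $\alpha_k=1$. Then*
$$
(I-P)p_{k+1}=O_k(e_k^2). \tag{2.10}
$$
*If $k$ is tangential, then also*
$$
d_{k+1}^2/d_k^2\le C(V_k-V_{k+1})+2^{-k}. \tag{2.11}
$$

*Proof.* Let $\ell_k=c(x_k)+\nabla c(x_k)^\top p_k$. Because $\alpha_k=1$,
$$
s_k=p_k+O_k(e_k^2),\qquad y_k=Wp_k+O_k(e_k^2),\qquad c(x_{k+1})=\ell_k+O_k(e_k^2).
$$
The last relation gives
$$
\nabla c(x_{k+1})^\top p_{k+1}=\ell_{k+1}-\ell_k+O_k(e_k^2). \tag{2.12}
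$$
The components of $\ell_k$ and $\ell_{k+1}$ in $\mathcal J$ vanish. Hence $\nabla c_i(x^*)^\top p_{k+1}=O_k(e_k^2)$ for $i\in\mathcal J$, which proves (2.10).

The stationarity conditions of two consecutive subproblems imply
$$
B_{k+1}p_{k+1}=B_kp_k-y_k-\nabla c(x_{k+1})(\lambda_{k+2}-\lambda_{k+1}).
$$
Their complementarity conditions imply
$$
(\lambda_{k+2}-\lambda_{k+1})^\top(\ell_{k+1}-\ell_k)=-\lambda_{k+2}^\top\ell_k-\lambda_{k+1}^\top\ell_{k+1}\ge0 .
$$
Multiplying the first identity by $p_{k+1}^\top$ and using (2.12), we obtain
$$
d_{k+1}^2\le(B_kp_k-Wp_k)^\top p_{k+1}+O_k(e_k^3). \tag{2.13}
$$

Now let $k$ be tangential, and write $Pp_k=Zu$ and $Pp_{k+1}=Zu'$. For small $\tau$ we have $\|Zu\|\ge\|p_k\|/2$, and $(s_k,y_k)=(Zu,WZu)+O_k(e_k^{4/3})$. Let $\hat R=U(R_k;u,u)$. By (2.2) and (2.3),
$$
R_{k+1}=\hat R+O_k(e_k^{1/3}).
$$
For small $\tau$ both matrices lie in the convex set $\{R\succeq(2\Lambda)^{-1}I\}$, where $\nabla V(R)=R^{-1}-R^{-2}$ is bounded. Thus $V_{k+1}=V(\hat R)+O_k(e_k^{1/3})$.

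Put $w=R_ku-u$. From (2.10) and (2.13),
$$
d_{k+1}^2=u'^\top\hat Ru'+O_k(e_k^{7/3}),\qquad d_{k+1}^2\le w^\top u'+O_k(e_k^{7/3}).
$$
Since $2w^\top u'-u'^\top\hat Ru'\le w^\top\hat R^{-1}w$, it follows that $d_{k+1}^2\le w^\top\hat R^{-1}w+O_k(e_k^{7/3})$. Also $u^\top R_ku=d_k^2+O_k(e_k^{7/3})\le2d_k^2$. Lemma 2.3 now gives
$$
d_{k+1}^2/d_k^2\le C(V_k-V_{k+1})+O_k(e_k^{1/3}),
$$
and (2.11) follows for small $\tau$. ∎

A step that is not tangential may increase $V_k$. By (2.10), however, such a step is much shorter than the preceding unit step. The next lemma balances these two effects.

**Lemma 2.7.** *If $\tau$ is small and $(H_N)$ holds, then $d_N\le\big(C\log(N+1)/N\big)^{N/2}d_0$.*

*Proof.* We may assume that $d_N>0$. Call an index $k$ with $1\le k<N$ *normal* if $\alpha_{k-1}=\alpha_k=1$ and $k$ is not tangential. Call $k<N$ *exceptional* if it is neither tangential nor normal. By Lemma 2.5 there are at most $N_0=1+4\Lambda/\sigma$ exceptional indices. Let $j_k$ be the number of normal indices in $\{0,\dots,k\}$, and let $j=j_N$.

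For normal $k$, (2.10) gives $\|p_k\|^{4/3}=O_k(e_{k-1}^2)$. Hence there is a constant $Q\ge1$ such that
$$
d_{k+1}\le Q^{k+1}d_k\quad(k<N),\qquad d_k\le Q^{k+1}d_{k-1}^{3/2}\quad(k\text{ normal}).
$$
Take $\tau$ so small that $Q^{2k+4}d_k^{1/4}\le1$ for $k<N$. Define $\varphi_k=Q^{k+1}d_k$ for normal $k$, and $\varphi_k=d_k$ for all other $k\le N$. Then $\varphi_0=d_0$, $\varphi_N=d_N$, and $\varphi_k\le1$ for $k<N$.

Put $r_k=\varphi_{k+1}/\varphi_k$. Each $k<N$ is of exactly one of three types.

- (I) The index $k+1$ is normal. Then $\varphi_{k+1}\le Q^{2k+4}d_k^{3/2}\le\varphi_k^{5/4}$, and $r_k\le1$.
- (II) The index $k+1$ is not normal and $k$ is exceptional. Then $r_k\le Q^N$ and $\varphi_{k+1}\le\varphi_k^{1/2}$.
- (III) The index $k+1$ is not normal and $k$ is not exceptional. Then either $k$ is normal and $r_k\le1$, or $k$ is tangential and $r_k=d_{k+1}/d_k$.

Sum (2.11) over the tangential indices up to $k$, and use (2.9) at the other indices. This gives a constant $C_2$ with
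$$
\sum_{i\le k,\ i\text{ not of type II}}r_i^2\le C_2(1+j_k)\qquad(k<N). \tag{2.14}
$$
Apply the arithmetic-geometric mean inequality, with the ratios of type II replaced by $1$. We obtain
$$
\frac{d_N}{d_0}\le Q^{NN_0}\Big(\frac{C_2(1+j)+N_0}{N}\Big)^{N/2}. \tag{2.15}
$$

We need a second estimate for large $j$. Let $h_k=-\log\varphi_k$ and $w_0=1$. Let $w_{k+1}/w_k$ be $\frac54$, $\frac12$ or $1$ according as $k$ has type I, II or III. Then $w_k\ge2^{-N_0}(5/4)^{j_k}$. The quotient $h_k/w_k$ does not decrease at indices of type I or II. At an index of type III it decreases by at most $r_k^2/w_k$, because $\log r\le r^2$. Grouping these indices by the value of $j_k$ and using (2.14), we find
$$
\frac{h_N}{w_N}\ge h_0-2^{N_0}C_2\sum_{i\ge0}(1+i)\Big(\frac45\Big)^i=:h_0-C_3 .
$$
For small $\tau$ we have $h_0-C_3\ge1$.

If $w_N\ge N^2$, then $h_N\ge N^2(h_0-C_3)\ge h_0-C_3-1+N^2$. Thus $d_N\le\exp(C_3+1-N^2)\,d_0$, which implies the claim. If $w_N<N^2$, then $j\le C\log(N+1)$, and the claim follows from (2.15). ∎

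We can now prove the main result.

**Theorem 2.1.** *Suppose that AS.1–4 hold, and let $\eta\in(0,1)$ and $\kappa\ge1$. There are $\delta,C>0$ with the following property. If $\|x_0-x^*\|\le\delta$ and $\kappa^{-1}I\preceq B_0\preceq\kappa I$, then Algorithm 2.1 is well defined, it can stop only at $x^*$, and every iterate with $k\ge1$ satisfies*
$$
\|x_k-x^*\|+\|\lambda_{k+1}-\lambda^*\|\le\Big(\frac{C\log(k+1)}k\Big)^{k/2}\|x_0-x^*\|. \tag{2.16}
$$
*Moreover, (2.7) holds at every iteration, and at most $2(n\kappa\|W\|+2)/\sigma$ iterations have $\alpha_k<1$. In particular, under AS.1–3 Powell's unit-step method converges locally and R-superlinearly.*

*Proof.* Fix $\tau$ as in Lemmas 2.5–2.7. If $(H_N)$ holds, these lemmas and Lemma 2.4 give
$$
e_N+\|\lambda_{N+1}-\lambda^*\|\le C^{N+1}d_N,\qquad d_0\le Ce_0 .
$$
Hence (2.16) holds for $k=N$, with a constant $C$ that is independent of $N$ and $x_0$.

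The factor in (2.16) decays faster than any geometric sequence. We can therefore choose $\delta\le\tau$ so that
$$
\Big(\frac{C\log(N+1)}N\Big)^{N/2}\delta\le\tau^{N+1}\qquad\text{for all }N\ge1 .
$$
If $0<e_0\le\delta$, then $(H_1)$ holds, and $(H_N)$ implies that either $e_N=0$ or $(H_{N+1})$ holds. By Lemma 2.4, $p_k=0$ if and only if $e_k=0$. The theorem follows by induction. ∎

**Remark 2.2.** The theorem assumes nothing about the generated iterates or matrices, and $B_0$ need not approximate $W$. The bound $W\preceq\Lambda B_k$ also shows that the matrices are uniformly positive definite on $T$. Up to the logarithm and the value of the constant, (2.16) has the form of the rate proved in [21] for BFGS on strongly convex unconstrained problems.

## 3. Damped BFGS SQP with a line search

In this section we verify AS.4 for a line search on the $\ell_1$ penalty function
$$
\Phi(x)=f(x)+\pi\,\mathrm{viol}(x),\qquad \mathrm{viol}(x)=\sum_{i\in\mathcal E}|c_i(x)|+\sum_{i\in\mathcal I}(c_i(x))_+ .
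$$
Because of the Maratos effect, $\Phi$ can reject unit steps even when the exact Hessian is used. We therefore search along an arc with a second-order correction, following Mayne and Polak [17].

---

**Procedure 3.1. Step computation with second-order correction**

**Input:** $\pi>0$ and $\mu\in(0,\frac12)$.

1. Consider the conditions $c_i(x_k+p_k)+\nabla c_i(x_k)^\top z\le0$ for all $i$, with equality if $i\in\mathcal E$ or $(\lambda_{k+1})_i>0$. Let $\hat z$ be their solution of least norm, or $\hat z=0$ if there is none.
2. Set $\Delta=\pi\,\mathrm{viol}(x_k)-\nabla f(x_k)^\top p_k$.
3. Let $\alpha_k$ be the largest $\alpha\in\{1,\frac12,\frac14,\dots\}$ with $\Phi(x_k+\alpha p_k+\alpha^2\hat z)\le\Phi(x_k)-\mu\alpha\Delta$. Set $z_k=\alpha_k\hat z$.

---

**Lemma 3.1.** *If AS.1–2 hold and $\pi>\|\lambda^*\|_\infty$, then Procedure 3.1 satisfies AS.4 with $\sigma=1-2\mu$.*

*Proof.* We drop the indices and take $\omega$ small. All constants in this proof are independent of $B$. Let $\ell=c(x)+\nabla c(x)^\top p$. From $\nabla_xL(x,\lambda)=-Bp$, $\lambda^\top\ell=0$ and $\|\lambda\|_\infty\le\pi$, we get
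$$
\Delta=p^\top Bp+\pi\,\mathrm{viol}(x)-\lambda^\top c(x)\ge p^\top Bp>0 .
$$
Since $\Phi(x+\alpha p+\alpha^2\hat z)\le\Phi(x)-\alpha\Delta+O(\alpha^2)$, the search terminates.

By AS.2, the equations $\nabla c_i(x)^\top z=\ell_i-c_i(x+p)$, $i\in\mathcal A$, have a solution of norm $O(\|p\|^2)$. This solution is feasible in Step 1, because the constraints outside $\mathcal A$ are inactive and have zero multipliers. Thus $\hat z=O(\|p\|^2)$.

At $x^+=x+p+\hat z$, both $\mathrm{viol}(x^+)$ and $\lambda^\top c(x^+)$ are $O(\|p\|^3)$. Since $\nabla_xL(x,\lambda)=O(\omega)$, Taylor's formula gives
$$
\begin{aligned}
\Phi(x^+)&=L(x^+,\lambda)+O(\|p\|^3)\\
&=L(x,\lambda)-p^\top Bp+\tfrac12p^\top Wp+O(\omega\|p\|^2)\\
&=\Phi(x)-\Delta+\tfrac12p^\top Wp+O(\omega\|p\|^2).
\end{aligned}
$$
For a suitable $C_0$, the unit step is therefore accepted whenever $p^\top Wp+C_0\omega\|p\|^2\le2(1-\mu)p^\top Bp$. ∎

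Combining this lemma with Theorem 2.1 gives the following result.

**Theorem 3.1.** *Suppose that AS.1–3 hold and $\pi>\|\lambda^*\|_\infty$. Then the conclusions of Theorem 2.1 hold for Algorithm 2.1 with Procedure 3.1. Over the whole run, the unit step is rejected at most $2(n\kappa\|W\|+2)/(1-2\mu)$ times.*

## 4. Unbounded matrices and failure of Q-convergence

We now show that Theorem 2.1 has no counterpart with a Q-rate. Byrd [4] and Yuan [24] gave examples on which reduced Hessian methods are only two-step Q-superlinear. Powell's method can stall for arbitrarily many consecutive steps.

We first prescribe a run and then fit the functions to it, a device familiar from counterexamples for BFGS such as [9]. A smooth perturbation of a quadratic was also used recently in [16] to study the Q-order of unconstrained BFGS. Throughout this section the method takes unit steps.

**Lemma 4.1.** *Let $\eta\in(0,1)$ and $\varepsilon\in(0,\frac12]$, and let $r\ge1$ be an integer. There are $C^\infty$ functions $b_1,b_2,q$ on $\mathbb R$ and a point $x_0\in\mathbb R^2$ with $\|x_0\|\le3\varepsilon$ such that the following hold.*

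*(i) The three functions vanish on $(-\infty,0]$. Their derivatives of orders $0,\dots,r$ are bounded on $[0,r]$ by $C_r\varepsilon$, where $C_r$ depends only on $r$.*

*(ii) Apply the method from $x_0$, with $B_0=2I$, to*
$$
\min_{(t,\nu)}\ \tfrac12(t^2-\nu^2)+b_1(t)+\nu b_2(t)\quad\text{s.t.}\quad \nu-q(t)=0. \tag{4.1}
$$
*It generates an infinite sequence $x_k=(t_k,\nu_k)\to0$ with $t_k>0$.*

*(iii) Along a subsequence $k_j$, we have $(B_{k_j})_{11}\to\infty$, $\|B_{k_j}^{-1}\|\to\infty$, and $\|x_{k_j+m}\|/\|x_{k_j}\|\to1$ for every $m\ge1$.*

*Proof.* Let $W=\operatorname{diag}(1,-1)$, $u=(1,0)^\top$ and $v=(1,1)^\top$, so that $v^\top Wv=0$.

*Step 1: the matrices.* Starting from $g_0=\varepsilon$, we will choose $v_k\in\{u,v\}$ and scalars $\mu_k$, and define
$$
\beta_k=u^\top B_kv_k,\qquad h_k=\frac{g_k}{\beta_k},\qquad g_{k+1}=(\beta_k-\mu_k)h_k,\qquad B_{k+1}=U(B_k;v_k,\mu_kWv_k).
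$$
With $\varepsilon_k=\varepsilon2^{-k}h_k^{k+r}$, the choices will satisfy
$$
\beta_k>\max\{1,\mu_k\},\qquad |\mu_k-1|\le\varepsilon_k,\qquad h_{k+1}\le\varepsilon_k\ \text{ whenever }v_{k+1}=v. \tag{4.2}
$$
In particular $0<h_k<g_k\le\varepsilon$ and $\mu_k\in[\frac12,\frac32]$.

Write $R_k=u^\top B_ku$. The identity $U(B;s,y)s=\bar y$ gives two rules.

- If $v_k=u$, then $R_{k+1}=\max\{\mu_k,\eta R_k\}$. If also $\mu_k\ge\eta R_k$, then $B_{k+1}u=\mu_ku$.
- If $v_k=v$, then $u^\top B_{k+1}v=(1-\eta)\mu_k+\eta\beta_k$ and $v^\top B_{k+1}v=\eta\,v^\top B_kv$.

We proceed in cycles $j=1,2,\dots$. Each cycle starts with $R_k>1$ and has four stages.

- (a) While $R_k>1/\eta$, take $v_k=u$ and $\mu_k=1$. This stage ends with $1<R_k\le1/\eta$.
- (b) Take one step with $v_k=u$ and $\mu_k=1+\xi_{k+1}$.
- (c) Take one more step with $v_k=u$ and $\mu_k=1+\xi_{k+1}$.
- (d) Take steps with $v_k=v$ and $\mu_k=(1+\xi_{k+1}-\eta\beta_k)/(1-\eta)$, at least once and until $v^\top B_{k+1}v<1/j$.

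In stages (b)–(d), we choose $\xi_{k+1}$ so that
$$
0<\xi_{k+1}<\min\big\{\beta_k-1,\ \varepsilon_k,\ (1-\eta)\,\varepsilon\,2^{-k-1}(g_{k+1}/2)^{k+1+r}\big\}.
$$
This is possible: since $\beta_k>1$, the number $g_{k+1}$ has a positive limit as $\xi_{k+1}\to0$.

The step in (b) is undamped. So is the step in (c), because $\eta(1+\xi_k)\le\eta(2-\eta)\le1$. By the two rules, every step of (c) or (d) has $\beta_k=1+\xi_k$. For these steps $h_k\ge g_k/2$, so $\xi_k\le(1-\eta)\varepsilon_k$. They also satisfy
$$
|\mu_k-1|\le\frac{\xi_k}{1-\eta}\le\varepsilon_k,\qquad 0<g_{k+1}\le\frac{h_k\xi_k}{1-\eta}\le\varepsilon_k .
$$
Only a step of (c) or (d) can be followed by a step along $v$. The first two conditions in (4.2) are immediate in (a) and (b). Hence (4.2) holds.

Let $k_j$ be the first index after cycle $j$. Then $u^\top B_{k_j}v>1$ and $v^\top B_{k_j}v<1/j$. The Cauchy–Schwarz inequality gives $R_{k_j}>j$, so the next cycle can start. This also proves the two matrix assertions in (iii). Since $g_{k_j}\le\varepsilon_{k_j-1}$, the sequence $g_k$ decreases to $0$, and $g_k=\sum_{i\ge k}\mu_ih_i$.

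*Step 2: the functions.* Define $x_k=(t_k,\nu_k)=\sum_{i\ge k}h_iv_i$. Then $\frac23g_k\le t_k\le2g_k$ and $\|x_0\|\le3\varepsilon$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For numbers $|J_i|\le\varepsilon_i$, consider
$$
S(t)=\sum_{i\ge0}J_i\,\chi\Big(\frac{t-t_{i+1}}{h_i}\Big).
$$
The $l$-th derivative of the $i$-th term is bounded by $C_l\,\varepsilon2^{-i}h_i^{i+r-l}$. Thus $S$ is $C^\infty$ and satisfies (i). Moreover, $S(t_k)=\sum_{i\ge k}J_i$ and $S'(t_k)=0$.

Let $b_1'$, $b_2$ and $q$ be the functions $S$ obtained from
$$
J_i=(\mu_i-1)h_i,\qquad J_i=-(\mu_i-1)h_i(v_i)_2,\qquad J_i=h_{i+1}(v_{i+1})_2,
$$
respectively, and let $b_1(0)=0$. These choices are admissible by (4.2). The objective $f$ and the constraint $c$ of (4.1) then satisfy
$$
\nabla f(x_k)=\sum_{i\ge k}\mu_ih_iWv_i,\qquad c(x_k)=\nu_k-\nu_{k+1},\qquad \nabla c(x_k)=(0,1)^\top .
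$$
The step $s_k=-h_kv_k$ is feasible for (1.2), and $u^\top(\nabla f(x_k)+B_ks_k)=g_k-\beta_kh_k=0$. It therefore solves (1.2). Also $y_k=\mu_kWs_k$, so the method generates exactly the sequence $(x_k,B_k)$. This proves (ii).

*Step 3: the stalls.* Fix $m$ and let $j>\eta^{-m}$. The $m$ steps starting at $k_j$ belong to stage (a), and each has length at most $g_{k_j}/(\eta^mj)$. Since $\|x_{k_j}\|\ge\frac23g_{k_j}$, the last assertion of (iii) follows. ∎

One more variable lets us place infinitely many such runs in a single problem.

**Theorem 4.1.** *For every $\eta\in(0,1)$ there is a problem (1.1) with $n=3$, one equality constraint and $C^\infty$ data that satisfies AS.1–3 and has the following property. There are starting points arbitrarily close to $x^*$ from which the unit-step method with $B_0=I$ generates an infinite sequence $x_k\to x^*$ with*
$$
\sup_k\|Z^\top B_kZ\|=\sup_k\|B_k^{-1}\|=\infty,\qquad \limsup_{k\to\infty}\frac{\|x_{k+m}-x^*\|}{\|x_k-x^*\|}\ge1\quad\text{for every }m\ge1 .
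$$

*Proof.* Choose unit vectors $u_r\in\mathbb R^2$, $r\ge1$, and smooth functions $\psi_r$ on the unit circle with disjoint supports, such that $\psi_r=1$ near $u_r$. Let $b_1^r,b_2^r,q^r$ be given by Lemma 4.1, with a parameter $\varepsilon=\varepsilon(r)\le2^{-r}$. For $(w,\nu)\in\mathbb R^2\times\mathbb R$, put
$$
f=\tfrac12(\|w\|^2-\nu^2)+\sum_r\psi_r\Big(\frac w{\|w\|}\Big)\big(b_1^r(\|w\|)+\nu b_2^r(\|w\|)\big),
$$
$$
c=\nu-\sum_r\psi_r\Big(\frac w{\|w\|}\Big)q^r(\|w\|).
$$

All derivatives of $b_1^r,b_2^r,q^r$ vanish at $0$. Hence each summand extends smoothly to $w=0$, where all its derivatives vanish. By Lemma 4.1(i) and Taylor's formula, the $r$-th summands have $C^r$ norm at most $C_r'\,\varepsilon(r)$ on the ball of radius $r$. Choose $\varepsilon(r)$ so that this is at most $2^{-r}$. Then $f$ and $c$ are $C^\infty$, and AS.1–3 hold with $x^*=0$, $\lambda^*=0$ and $W=\operatorname{diag}(1,1,-1)$.

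On the half-plane $\{(tu_r,\nu):t>0\}$, the functions $f$ and $c$ coincide with those of (4.1), and their gradients lie in the plane containing it. By induction, the method with $B_0=2I$ reproduces the run of Lemma 4.1 there. The starting points of these runs tend to $0$ as $r\to\infty$. Finally, replacing $f$ by $f/2$ and $B_0$ by $I$ halves every $B_k$ and $\lambda_k$ and leaves the iterates unchanged. ∎

**Remark 4.1.** For large $r$, Theorem 2.1 applies to these runs. They converge R-superlinearly, although they are not covered by any analysis that assumes bounded matrices.

## 5. Conclusions

We have shown that SQP with Powell's damped BFGS update converges locally and R-superlinearly under standard second-order assumptions, with no condition on the generated matrices. The proof rests on a one-sided eigenvalue bound that damping preserves for every symmetric Hessian. This bound limits the conditioning to geometric growth, and the error decays faster. An example shows that neither bounded matrices nor a multistep Q-rate can be guaranteed.

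The results are local, and we have not tried to optimize the constants. They cover unit steps and a line search with second-order correction. They do not cover the uncorrected $\ell_1$ line search, which can violate AS.4 through the Maratos effect.
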